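\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Seeded parallel splitting for large-scale quadratic programs:\\
error guarantees and optimal subproblem size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decomposition methods attack a large quadratic program with a solver that accepts only a fraction of its variables, but they usually offer no control on the error. We present a variant of the SPLIT method that has a worst-case guarantee. Each of $K$ workers solves one rescaled subproblem on about $N/K$ of the $N$ variables and extends the result by a local-field iteration with a proven rate. The error is governed by $\sqrt K$ times the Euclidean norms of the rows of the cross-interaction matrix, so weak coupling is not required. Going beyond recent sampling theorems, the guarantee covers signed couplings, strongly coupled clusters of mixed-integer variables, inexact solvers, and hard capacity and packing constraints. We also prove that the subproblem size is essentially optimal among all decomposition methods. For MaxCut with average degree $d$, the method reaches ratio $1-\varepsilon$ with $O(N/(\varepsilon^2d))$ variables per subproblem, and we show that this task is at least as hard as gap satisfiability with $\Theta(N/(\varepsilon^2d))$ clauses. Such a time lower bound was previously known for constant $\varepsilon$.
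\end{abstract}

\section{Introduction}

Many industrial optimization tasks are quadratic programs with far more variables than an exact solver, or a quantum device, can handle. A common response is to break the program into small subproblems. The SPLIT method of Vandelli, Ferrari and Dragoni~\cite{split} partitions the $N$ variables into $K$ blocks, solves the blocks in parallel, and represents their interactions by local fields that are updated iteratively. It performs well on MaxCut and on the Antenna Placement Problem (APP). However, its justification assumes weakly coupled blocks, it has no convergence proof or error bound, and it divides a global capacity among the blocks by fixed quotas. Later parallel schemes~\cite{dupont,kawase} are, to our knowledge, also without worst-case error bounds.

Guarantees are available in a separate line of work, which studies randomly sampled subproblems~\cite{akk,afkk,rv,ms,bdv}. Three recent papers~\cite{bk,bw,he} show that $O(\varepsilon^{-2})$ sampled nodes determine the MaxCut value within $\varepsilon N^2$. Bender and Krauthgamer~\cite{bk} obtain relative error $\varepsilon$ from $O(N/(\varepsilon^2d))$ nodes at average degree $d$, and they recover a cut from the sample by linear programming. Their results concern unconstrained cut problems with nonnegative weights. Bei and Wu~\cite{bw} allow signed interactions and general local domains. They estimate the optimal value of a homogeneous multilinear objective without global constraints. In both papers every coupling contributes to the error, so neither exploits the block structure on which SPLIT relies.

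In this work, we combine the two approaches in a method that we call \emph{seeded splitting}. It has two main results.
\begin{itemize}
\item Theorem~\ref{thm:main} bounds the error of a feasible solution of a general bounded mixed-integer quadratic program with repairable global constraints. Only the couplings between clusters and the constraint rows are charged. The bound is informative on instances where both the weak-coupling estimate and the sampling bounds of~\cite{bk,bw} are trivial.
\item Theorem~\ref{thm:hard} shows that no decomposition method can work with substantially smaller subproblems, unless 3-SAT has unexpectedly fast algorithms. The lower bounds of~\cite{bk,bw,he} limit samples or queries, and do not apply to a method that reads the whole instance. The time lower bound of Fotakis, Lampis and Paschos~\cite{flp} is for constant $\varepsilon$. Golowich~\cite{golowich} obtained an $\varepsilon^{-2}$ dependence for free games, which have large alphabets. We obtain it for MaxCut itself, at every density.
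\end{itemize}

Several ingredients are borrowed. Linearizing a quadratic cost around a sampled estimate of the fields is due to Arora, Karger and Karpinski~\cite{akk}, and a penalized form appears in~\cite{bdv}. Our Lemma~\ref{lem:seed} uses the ghost-sample argument of~\cite{bk}, together with a vector contraction step similar to that of~\cite{bw,maurer}. The field update is online gradient ascent~\cite{zinkevich}. The lower bound uses a random embedding of $\ell_2$ into $\ell_1$, in the spirit of Kashin~\cite{kashin}. Embeddings of $\ell_2$ were used for hardness of Grothendieck-type problems in~\cite{brs}.

The paper proceeds as follows. Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:guarantee} proves its guarantee. Section~\ref{sec:maxcut} treats MaxCut and contains the lower bound, and Section~\ref{sec:app} treats the APP. All results are analytical, and no numerical experiments are reported.

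\begin{table}[t]
\centering
\caption{Main notation.}
\begin{tabular}{ll}
\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$N$, $K$, $T$ & Numbers of variables, workers and field iterations\\
$C$, $s_i$ & A cluster; size of the cluster that contains variable $i$\\
$\mathcal X_C$, $h_C$ & Allowed states and internal cost of cluster $C$\\
$J$ & Couplings between different clusters\\
$M$, $c$, $\psi$ & Global constraint matrix, right-hand side and total violation\\
$a_C$, $z$ & Random weight of cluster $C$; seed\\
$v=(u,\lambda)$, $D$ & Dual variables; local fields\\
$X^*$, $X_{\min}$, $H_{\min}$ & Returned solution, optimal solution and optimal cost\\
\hline
\end{tabular}
\end{table}

\section{Algorithm description}\label{sec:alg}

\subsection{Mathematical framework}

We consider bounded variables, rescaled so that $X=(x_1,\dots,x_N)\in[-1,1]^N$. They are partitioned into clusters, which may be single variables or groups found by any graph partitioning routine. The state $X_C$ of cluster $C$ ranges over a nonempty compact set $\mathcal X_C\subseteq[-1,1]^C$. This set encodes integrality and any constraints internal to the cluster. On $\mathcal X=\prod_C\mathcal X_C$, every quadratic cost can be written as
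\begin{equation}\label{eq:H}
H(X)=h(X)+\tfrac12X^\top JX,\qquad h(X)=\sum_Ch_C(X_C).
\end{equation}
Here $h_C$ collects all terms internal to $C$, and $J$ is symmetric with $J_{ij}=0$ whenever $i$ and $j$ lie in the same cluster.

Global constraints have the form $(MX-c)_r=0$ or $(MX-c)_r\le0$. Their total violation is $\psi(MX-c)$, where
\begin{equation}\label{eq:psi}
\psi(y)=\sum_{r\ \mathrm{equality}}|y_r|+\sum_{r\ \mathrm{inequality}}\max(y_r,0)=\max_{\lambda\in\mathcal L}\lambda^\top y .
\end{equation}
The box $\mathcal L$ has a factor $[-1,1]$ for each equality and $[0,1]$ for each inequality. We denote by $H_{\min}=H(X_{\min})$ the minimum of $H$ over the feasible points of $\mathcal X$.

SPLIT minimizes each block in the field produced by the current values of all other variables. The following example shows that this rule alone cannot give a worst-case guarantee.

\begin{proposition}\label{prop:fail}
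Let $N\ge4$, $n_i\in\{0,1\}$ and $H=-\sum_{i<j}n_in_j+\frac N4\sum_in_i$. For every partition into blocks of at most $N/2$ variables, SPLIT with its default zero initialization and single-flip sweep~\cite[Algorithms 1 and 2]{split} returns cost $0$. The optimum is $H_{\min}=-N(N-2)/4$.
\end{proposition}
\begin{proof}
A configuration with $k$ ones costs $k(N+2-2k)/4$. This is positive for $1\le k\le N/2$, so zero is the unique optimum of each block and no flip is accepted. The cost is concave in $k$, and its minimum is at $k=N$.
\end{proof}

We therefore supply the fields with global information from a \emph{seed}. Independently for each cluster, set $a_C=K$ with probability $1/K$ and $a_C=0$ otherwise. Thus $\E a_C=1$ and $\operatorname{Var}a_C=K-1$. Write $a_i=a_C$ for $i\in C$, and $a\circ X=(a_ix_i)_i$. The seed subproblem is to minimize
\begin{equation}\label{eq:sub}
\widehat H(X)=\sum_Ca_Ch_C(X_C)+\tfrac12(a\circ X)^\top J(a\circ X)+\psi\big(M(a\circ X)-c\big)
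\end{equation}
over $\mathcal X$. It involves only the sampled clusters, which contain $N/K$ variables on average. For a quadratic unconstrained binary optimization (QUBO) problem it is again a QUBO problem, and each global constraint adds one auxiliary continuous variable. If the solver returns $\widehat X$, the seed is $z=a\circ\widehat X$.

Given $z$, we introduce dual variables $v=(u,\lambda)\in\mathcal V=[-1,1]^N\times\mathcal L$ and the function
\begin{equation}\label{eq:L}
L(X,v)=h(X)+\tfrac12z^\top JX+\tfrac12u^\top J(X-z)+\lambda^\top(MX-c).
\end{equation}
At $u=X$, its first three terms add up to $H(X)$. At fixed $v$, it separates over the clusters, with local fields
\begin{equation}\label{eq:D}
D=D(z,v)=\tfrac12J(z+u)+M^\top\lambda .
\end{equation}
Defining $\varphi_C(f)=\min_{Y\in\mathcal X_C}[h_C(Y)+f^\top Y]$, we have
\begin{equation}\label{eq:g}
g(v):=\min_{X\in\mathcal X}L(X,v)=\sum_C\varphi_C(D_C)-\tfrac12u^\top Jz-\lambda^\top c .
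\end{equation}
Evaluating $\varphi_C$ is a subproblem of the kind solved by SPLIT. What changes is the rule that produces the fields.

\subsection{Implementation of seeded splitting}

Algorithm~\ref{alg:main} states the method. Each worker computes a seed and then alternates a parallel minimization over the clusters with an ascent step in $v$. The gradient of $L(X,\cdot)$ is $\big(\frac12J(X-z),\,MX-c\big)$. Its $u$-components and $\lambda$-components are bounded in absolute value by, respectively,
\begin{equation}\label{eq:G}
G_i=\tfrac12\sum_j|J_{ij}|+\tfrac12|(Jz)_i|,\qquad G_r=\sum_j|M_{rj}|+|c_r| .
\end{equation}
We let $e$ run over all components of $v$. The operation $\operatorname{clip}$ projects onto the interval allowed for $v_e$, and components with $G_e=0$ stay at zero. Any feasibility-preserving greedy sweep may be applied to the output, since it can only lower the cost.

\begin{algorithm}[t]
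\caption{Seeded splitting}\label{alg:main}
\begin{algorithmic}
\State \textbf{Input} $h_C$, $\mathcal X_C$, $J$, $M$, $c$, integers $K,T\ge1$
\For{$k=1,\dots,K$, independently and in parallel}
  \State draw the weights $a_C$; \ $\widehat X\gets\textsc{Solve}(\widehat H)$; \ $z\gets a\circ\widehat X$; \ $v^1\gets0$
  \For{$n=1,\dots,T$}
    \State $D\gets D(z,v^n)$
    \State $X^n_C\gets\arg\min_{Y\in\mathcal X_C}[h_C(Y)+D_C^\top Y]$ for all $C$ in parallel
    \State $\rho^n\gets\big(\tfrac12J(X^n-z),\,MX^n-c\big)$
    \State $v_e^{n+1}\gets\operatorname{clip}\big(v_e^n+\rho_e^n/(G_e\sqrt T)\big)$ for all $e$
  \EndFor
  \State for each $C$ independently, draw $n$ uniformly from $\{1,\dots,T\}$ and set $\widetilde X_C\gets X_C^n$
  \State $X^{(k)}\gets\textsc{Repair}(\widetilde X)$
\EndFor
\State \textbf{return} $X^*\gets$ the $X^{(k)}$ of lowest cost
\end{algorithmic}
\end{algorithm}

\subsection{Constraints}\label{sec:constraints}

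Constraints internal to a cluster hold automatically. We call the global constraints \emph{repairable} if an efficient routine maps every $X\in\mathcal X$ to a feasible point with
\begin{equation}\label{eq:repair}
H(\textsc{Repair}(X))\le H(X)+\psi(MX-c).
\end{equation}
Without global constraints, the routine is the identity.

For example, take binary variables $n_i=(1+x_i)/2$ with no internal constraints, and let $\Lambda$ bound the change of $H$ under a single flip. Each of the following families is repairable once its constraints are multiplied by $\Lambda$.
\begin{itemize}
\item \emph{Capacity constraints} $\sum_{i\in I_r}n_i=V_r$, with disjoint sets $I_r$ and integers $0\le V_r\le|I_r|$. The routine flips variables of $I_r$ until the count is correct.
\item \emph{Packing constraints} $\sum_ip_{ri}n_i\le V_r$, with nonnegative integer data and arbitrarily overlapping supports. While some row $r$ is violated, the routine switches off a variable with $p_{ri}n_i>0$.
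\end{itemize}
In both cases a flip raises $H$ by at most $\Lambda$ and lowers $\psi$ by at least $\Lambda$, which proves~\eqref{eq:repair}. No quota is assigned to any cluster, because the multipliers $\lambda$ distribute the capacity.

\section{Performance guarantee and computational details}\label{sec:guarantee}

For a matrix $B$ with $N$ columns, define
\begin{equation}\label{eq:sigma}
\sigma(B)=\sum_r\Big(\sum_is_iB_{ri}^2\Big)^{1/2},\qquad\|B\|_1=\sum_{r,i}|B_{ri}|,
\end{equation}
where $s_i$ is the size of the cluster containing $i$. Let $W=\|J\|_1+\|M\|_1+\|c\|_1$.

\begin{theorem}\label{thm:main}
Suppose that the global constraints are repairable and that the seed solver returns $\widehat X$ with $\widehat H(\widehat X)\le\min\widehat H+\delta$. Then every worker of Algorithm~\ref{alg:main} produces a feasible point, and
\begin{equation}\label{eq:main}
\E H(X^{(k)})-H_{\min}\le\mathcal E:=3\sqrt{\frac{K-1}2}\,\sigma(J)+3\sqrt K\,\sigma(M)+\frac W{\sqrt T}+\delta .
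\end{equation}
Consequently $\E H(X^*)-H_{\min}\le\mathcal E$, and $H(X^*)-H_{\min}\le2\mathcal E$ with probability at least $1-2^{-K}$. A worker that uses the seed $z=0$ instead has expected error at most $\|J\|_1+\sigma(M)+W/\sqrt T$.
\end{theorem}

The last statement is the elementary weak-coupling estimate, so one extra worker covers the regime for which SPLIT was designed. The gain lies in~\eqref{eq:main}. With single-variable clusters, a variable with $d$ unit couplings contributes $O(\sqrt{Kd})$ to the error instead of $d$. For the instance of Proposition~\ref{prop:fail}, single-variable clusters give $J_{ij}=-1/4$, $\sigma(J)=N\sqrt{N-1}/4$ and $W=N(N-1)/4$. The approximation ratio $\alpha=H(X^*)/H_{\min}$ then has expectation $1-O(\sqrt{K/N}+T^{-1/2})$, whereas SPLIT has $\alpha=0$.

The theorem also reaches instances that plain sampling bounds do not. Take clusters of size at most $s$ with arbitrary internal couplings, cross-couplings $|J_{ij}|\le1/N$, and no global constraints. Then $\sigma(J)\le\sqrt{sN}$, and with an exact solver the error per variable is at most $3\sqrt{sK/(2N)}+T^{-1/2}$. By contrast, $\|J\|_1/N$ can be of order one. If each variable has a unit coupling inside its cluster, the bounds of~\cite{bk,bw} are at least of order $\sqrt K$ per variable.

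\subsection{Proof of the guarantee}

The first lemma gives the convergence rate of the averaged iteration.

\begin{lemma}\label{lem:iter}
For every fixed seed $z$, the point $\widetilde X$ satisfies
\[
\E\big[H(\widetilde X)+\psi(M\widetilde X-c)\big]\le\max_{v\in\mathcal V}g(v)+\frac1{\sqrt T}\sum_eG_e+\sigma(M).
\]
\end{lemma}
\begin{proof}
Fix $v\in\mathcal V$ and a component $e$ with $G_e>0$, and put $\eta=1/(G_e\sqrt T)$. Projection does not increase distances, so
\[
(v_e^{n+1}-v_e)^2\le(v_e^n-v_e)^2-2\eta\rho_e^n(v_e-v_e^n)+\eta^2G_e^2 .
\]
Summing over $n$ and using $|v_e^1-v_e|\le1$ gives $\sum_n\rho_e^n(v_e-v_e^n)\le\frac1{2\eta}+\frac{\eta TG_e^2}2=G_e\sqrt T$. The final bound is trivial if $G_e=0$. Since $L(X^n,\cdot)$ is affine with gradient $\rho^n$, and $L(X^n,v^n)=g(v^n)$, we obtain
\begin{equation}\label{eq:regret}
\frac1T\sum_nL(X^n,v)\le\max_{\mathcal V}g+\frac1{\sqrt T}\sum_eG_e\qquad\text{for all }v\in\mathcal V .
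\end{equation}
Let $y=\frac1T\sum_nX^n$ and $\bar h=\frac1T\sum_nh(X^n)$. Choose $u=y$, and choose $\lambda$ to attain the maximum in~\eqref{eq:psi} at $My-c$. The left side of~\eqref{eq:regret} becomes $\bar h+\frac12y^\top Jy+\psi(My-c)$.

The clusters of $\widetilde X$ are independent, $\E\widetilde X=y$, and $J$ vanishes within clusters. Hence $\E H(\widetilde X)=\bar h+\frac12y^\top Jy$. By Cauchy--Schwarz, every $X\in\mathcal X$ satisfies
\begin{equation}\label{eq:cs}
\Big(\sum_{i\in C}M_{ri}x_i\Big)^2\le\sum_{i\in C}s_iM_{ri}^2 .
\end{equation}
The variance of $(M\widetilde X)_r$ is therefore at most $\sum_is_iM_{ri}^2$. As $\psi$ is $1$-Lipschitz in each coordinate, $\E\psi(M\widetilde X-c)\le\psi(My-c)+\sigma(M)$.
\end{proof}

The second lemma compares $\max g$ with the cost of the seed. We use the Sudakov--Fernique inequality~\cite[Theorem 7.2.11]{vershynin}. It states that if two centered Gaussian processes satisfy $\E(U_\theta-U_{\theta'})^2\le\E(U'_\theta-U'_{\theta'})^2$ for all $\theta,\theta'$, then $\E\sup U_\theta\le\E\sup U'_\theta$.

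\begin{lemma}\label{lem:seed}
There is a random variable $Z$, depending only on the weights $a$, such that $\max_{\mathcal V}g\le\widehat H(\widehat X)+Z$ for every $\widehat X\in\mathcal X$ and its seed $z=a\circ\widehat X$. Moreover,
\[
\E Z\le\sqrt{2(K-1)}\,\Big(\tfrac32\sigma(J)+\sigma(M)\Big).
\]
\end{lemma}
\begin{proof}
Since $a_C\ge0$, the definition of $\varphi_C$ gives
\[
\sum_Ca_C\varphi_C(D_C)\le\sum_Ca_Ch_C(\widehat X_C)+D^\top z,
\qquad D^\top z=\tfrac12z^\top Jz+\tfrac12u^\top Jz+\lambda^\top Mz .
\]
We insert this in~\eqref{eq:g}. The terms $\frac12u^\top Jz$ cancel and $\lambda^\top(Mz-c)\le\psi(Mz-c)$, so
\[
g(v)\le\widehat H(\widehat X)+\sum_C(1-a_C)\varphi_C(D_C(z,v)).
\]
The seed lies in the box $\mathcal B(a)=\{\zeta:|\zeta_i|\le a_i\text{ for all }i\}$. The first claim thus holds with
\[
Z=\sup_{\zeta\in\mathcal B(a),\,v\in\mathcal V}\ \sum_C(1-a_C)\varphi_C(D_C(\zeta,v)).
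\]

Let $a'$ be an independent copy of $a$. Put $\xi=a'-a$ and $\Theta=\mathcal B(a+a')\times\mathcal V$. Since $\E a'_C=1$ and $\mathcal B(a)\subseteq\mathcal B(a+a')$, Jensen's inequality gives
\[
\E Z\le\E\sup_\Theta\sum_C\xi_C\varphi_C(D_C).
\]
Exchanging $a_C$ with $a'_C$ preserves their joint law and the set $\Theta$, and reverses the sign of $\xi_C$. We may therefore multiply the $\xi_C$ by independent uniform signs. A standard Gaussian is a uniform sign times an independent modulus of mean $\sqrt{2/\pi}$. A second use of Jensen's inequality then gives
\[
\E Z\le\sqrt{\pi/2}\ \E\sup_\Theta\sum_C\chi_C\xi_C\varphi_C(D_C),
\]
with independent standard Gaussians $\chi_C$.

Now condition on $a$ and $a'$. Points of $\mathcal X_C$ have Euclidean norm at most $\sqrt{|C|}$, so $\varphi_C$ is $\sqrt{|C|}$-Lipschitz. For any two field vectors $D,D'$,
\[
\sum_C\xi_C^2\big(\varphi_C(D_C)-\varphi_C(D'_C)\big)^2\le\sum_is_i\xi_i^2(D_i-D'_i)^2 .
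\]
By Sudakov--Fernique we may replace the process by $\omega^\top D$, where $\omega_i=\sqrt{s_i}\,\xi_i\chi'_i$ and the $\chi'_i$ are independent standard Gaussians. By~\eqref{eq:D},
\[
\sup_\Theta\omega^\top D\le\sum_j\frac{a_j+a'_j+1}2\,|(J\omega)_j|+\sum_r|(M\omega)_r| .
\]
Averaging over the Gaussians cancels the factor $\sqrt{\pi/2}$ and leaves
\[
\E Z\le\E\Big[\sum_j\frac{a_j+a'_j+1}2\Big(\sum_is_i\xi_i^2J_{ji}^2\Big)^{1/2}+\sum_r\Big(\sum_is_i\xi_i^2M_{ri}^2\Big)^{1/2}\Big].
\]
Row $j$ of $J$ vanishes on the cluster of $j$. The $j$-th square root is thus independent of its prefactor, which has mean $3/2$. Concavity of the square root and $\E\xi_i^2=2(K-1)$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We evaluate~\eqref{eq:sub} at the fixed point $X_{\min}$. The weights of different clusters are independent with mean one, so the first two terms have expectation $H_{\min}$. The vector $M(a\circ X_{\min})$ has mean $MX_{\min}$, which satisfies the constraints. By~\eqref{eq:cs}, its $r$-th entry has variance at most $(K-1)\sum_is_iM_{ri}^2$. Hence
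\[
\E\widehat H(\widehat X)\le\E\widehat H(X_{\min})+\delta\le H_{\min}+\sqrt{K-1}\,\sigma(M)+\delta .
\]
Since $|z_i|\le a_i$ and $\E a_i=1$, Eq.~\eqref{eq:G} gives $\E\sum_eG_e\le W$. Combining these bounds with~\eqref{eq:repair} and the two lemmas yields~\eqref{eq:main}, because the total coefficient of $\sigma(M)$ is $(1+\sqrt2)\sqrt{K-1}+1\le3\sqrt K$.

The errors of the workers are independent and nonnegative. By Markov's inequality each exceeds $2\mathcal E$ with probability at most $1/2$, which proves the probability bound.

For $z=0$ we have $g(v)\le L(X_{\min},v)\le h(X_{\min})+\frac12\|J\|_1\le H_{\min}+\|J\|_1$. Lemma~\ref{lem:iter} and~\eqref{eq:repair} then give the last claim.
\end{proof}

\subsection{Implementation details}

A worker solves one seed subproblem. Each of its $T$ iterations takes a constant number of matrix-vector products and one minimization per cluster. For single binary variables that minimization is a sign test, so the iteration needs no solver at all. The term $W/\sqrt T$ is at most $\varepsilon W$ after $\lceil\varepsilon^{-2}\rceil$ iterations, independently of $N$.

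If the hardware imposes a strict size limit, the worker can redraw the weights until at most $2N/K$ variables are sampled. This event has probability at least $1/2$ and the error is nonnegative, so the bound~\eqref{eq:main} at most doubles.

\section{Application to the MaxCut problem}\label{sec:maxcut}

\subsection{The MaxCut problem}

Consider a graph with weights $w_{ij}\in[0,1]$, average weighted degree $d>0$, total weight $w_{\rm tot}=Nd/2$ and maximum cut $\mc$. With $x_i=\pm1$, the cost is $H=-\frac12\sum_{i<j}w_{ij}(1-x_ix_j)$. From now on we use single-variable clusters and an exact seed solver.

\begin{corollary}\label{cor:cut}
Algorithm~\ref{alg:main} achieves
\begin{equation}\label{eq:cut}
\E\alpha\ge1-3\sqrt{\frac{2(K-1)}d}-\frac2{\sqrt T}.
\end{equation}
In particular, $\E\alpha\ge1-\varepsilon$ with $T=\lceil16/\varepsilon^2\rceil$ and subproblems of expected size at most $72N/(\varepsilon^2d)$.
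\end{corollary}
\begin{proof}
Here $J_{ij}=w_{ij}/2$ and $W=w_{\rm tot}$. Using $w_{ij}^2\le w_{ij}$ and concavity, $\sigma(J)\le N\sqrt d/2=w_{\rm tot}/\sqrt d$. Dividing~\eqref{eq:main} by $\mc\ge w_{\rm tot}/2$ gives~\eqref{eq:cut}. For the second claim take $K=\lceil\varepsilon^2d/72\rceil$.
\end{proof}

In this special case the order of the subproblem size agrees with that of~\cite{bk,bw}, and we do not claim it as new. Section~\ref{sec:scaling} shows that it is essentially the best possible for any method.

\subsection{Performance on proximity graphs}

The random MaxCut instances of~\cite{split} join two points of the plane when their distance is below a threshold, which we scale to one. For such graphs the subproblem size need depend neither on $N$ nor on the density. An approximation scheme for this class is known~\cite{jkls}. The following version uses the shifted grid of~\cite{hm} and needs only a solver for QUBO problems of bounded expected size.

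\begin{corollary}\label{cor:disk}
Let $\ell\ge1$ be an integer. On every unweighted proximity graph in the plane, seeded splitting applied to the cells of a randomly shifted grid achieves $\E\alpha\ge1-4/\ell$. It uses $T=16\ell^2$ iterations and subproblems of expected size at most $b=64\ell^4$.
\end{corollary}
\begin{proof}
A uniformly shifted square grid of side $\ell$ separates the ends of an edge with probability at most $\sqrt2/\ell$. The maximum cuts of the cells therefore sum to at least $(1-\sqrt2/\ell)\mc$ in expectation.

In a cell with $n$ nodes and $m$ edges, run Algorithm~\ref{alg:main} with $K=\lceil n/b\rceil$. If $n\le b$, the first term of~\eqref{eq:main} vanishes. Otherwise $\sigma(J)\le\sqrt{mn/2}$, and that term is at most $\frac32n\sqrt{m/b}$. The cell consists of $4\ell^2$ squares of side $1/2$, and the nodes in each square form a clique. Since $n>b\ge8\ell^2$,
\[
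m\ge\frac12\Big(\frac{n^2}{4\ell^2}-n\Big)\ge\frac{n^2}{16\ell^2}.
\]
The first term is thus at most $6\ell m/\sqrt b=3m/(4\ell)$, and the iteration term is $m/(4\ell)$. The cells together lose at most $|E|/\ell\le2\mc/\ell$ in expectation, where $E$ is the edge set. Edges between cells can only add to the cut, and $2+\sqrt2<4$.
\end{proof}

\subsection{Computational scaling and its optimality}\label{sec:scaling}

One could hope that better partitions, or many adaptive rounds of subproblems, would improve on the size $N/(\varepsilon^2d)$. We now show that this is essentially impossible in the worst case.

A \emph{gap formula} with parameters $\gamma>0$ and $\Delta$ has $m$ clauses of three literals each, with repetitions allowed. A clause is satisfied when its literals are not all equal. Every variable has between $1$ and $\Delta$ occurrences. It is promised that either some assignment satisfies all clauses, or every assignment violates at least $\gamma m$ of them.

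\begin{theorem}\label{thm:hard}
Fix $\gamma$ and $\Delta$. Given a gap formula with $m$ clauses and integers $1\le q\le m$ and $t\ge1$, a randomized algorithm constructs, in time polynomial in $m$ and $t$, a graph with weights in $[0,1]$ and numbers $\tau,\varepsilon$ such that
\[
N=\Theta(tm),\qquad d=\Theta(tq),\qquad\varepsilon=\Theta(q^{-1/2}),\qquad\text{and hence}\qquad\frac N{\varepsilon^2d}=\Theta(m).
\]
With probability at least $9/10$, we have $(1-\varepsilon)\mc>\tau$ if the formula is satisfiable, and $\mc<\tau$ otherwise. The implied constants depend only on $\gamma$ and $\Delta$.
\end{theorem}

Up to constants, the choices of $q$ and $t$ cover all degrees $1\le d\le N$ and all accuracies $d^{-1/2}\le\varepsilon\le1$. For smaller $\varepsilon$, the size $N/(\varepsilon^2d)$ exceeds $N$.

\begin{proof}
\emph{Step 1: random linear forms.} Let $\kappa=\lceil(2160/\gamma)^2\rceil$ and $R=\kappa q$. Divide the clauses into $\lceil m/q\rceil$ nonempty groups of at most $q$ clauses. We regard an assignment $x$ as a sign vector, so that each literal equals $\pm x_i$ for some $i$.

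For each group $\mathcal G$ we draw $R$ independent linear forms in $x$. To draw one form, choose in every clause of $\mathcal G$, independently and uniformly, an ordered pair of distinct positions. Take half the difference of the two literals, and sum over the clauses. The forms of all groups are the rows $Y_r$ of a matrix $Y$, with $|Y_{ri}|\le\Delta/2$. Define
\[
\Phi(x)=\sum_r|Y_rx| .
\]

\emph{Step 2: the mean of $\Phi$.} A violated clause contributes $0$ to a form. A satisfied clause contributes a uniform element of $\{-1,0,1\}$. Let $S_k$ be a sum of $k$ independent such elements, and let $f(k)=\E|S_k|$. If $x$ satisfies $k_{\mathcal G}$ clauses of $\mathcal G$, then $\E\Phi(x)=R\sum_{\mathcal G}f(k_{\mathcal G})$.

Adding one more term changes the expected modulus only when the current sum is zero, so $f(k+1)-f(k)=\frac23\Pr(S_k=0)$. For $k\le q$ we have $\operatorname{Var}S_k\le2q/3$, and Chebyshev's inequality gives $\Pr(|S_k|\le\sqrt{2q})\ge2/3$. This range contains at most $4\sqrt q$ integers. The law of $S_k$ is symmetric and unimodal, so zero is a most likely value. Hence $\Pr(S_k=0)\ge1/(6\sqrt q)$ and
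\[
f(k+1)-f(k)\ge\frac1{9\sqrt q}.
\]
Put $\Phi_0=R\sum_{\mathcal G}f(|\mathcal G|)$ and $\Gamma=\kappa\gamma m\sqrt q/9$, both computable in polynomial time. A satisfying assignment has $\E\Phi(x)=\Phi_0$. An assignment that violates at least $\gamma m$ clauses has $\E\Phi(x)\le\Phi_0-\Gamma$.

\emph{Step 3: uniform deviation.} Let $\epsilon_r$ be independent uniform signs. The rows are independent, so symmetrization and the contraction principle~\cite[Lemma 6.3 and Theorem 4.12]{lt}, each at the cost of a factor two, give
\[
\E\max_x|\Phi(x)-\E\Phi(x)|\le2\,\E\max_x\Big|\sum_r\epsilon_r|Y_rx|\Big|\le4\,\E\max_x\Big|\sum_r\epsilon_rY_rx\Big| .
\]
Expand the last sum over the $3m$ literal occurrences. Each occurrence enters at most $R$ rows, with coefficients of modulus at most $1/2$. Its total coefficient thus has expected modulus at most $\sqrt R/2$, and the right side is at most $6m\sqrt R$.

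By Markov's inequality, with probability at least $9/10$ the deviation is at most $60m\sqrt{\kappa q}\le\Gamma/4$. On this event, $\Phi^*=\max_x\Phi(x)$ satisfies
\begin{equation}\label{eq:gap}
\Phi^*\ge\Phi_0-\tfrac14\Gamma\ \text{ if the formula is satisfiable},\qquad\Phi^*\le\Phi_0-\tfrac34\Gamma\ \text{ otherwise}.
\end{equation}

\emph{Step 4: the graph.} Let $I$ be the set of all variables and all rows, so that $|I|=\Theta(m)$. Let $U_{\mathcal G}\subseteq I$ consist of the rows of $\mathcal G$ and the variables that occur in $\mathcal G$. Then $\kappa q\le|U_{\mathcal G}|\le(\kappa+3)q$. Define two symmetric matrices indexed by $I$:
\[
B=\begin{pmatrix}0&Y^\top\\Y&0\end{pmatrix},\qquad P=\Delta\sum_{\mathcal G}\one_{U_{\mathcal G}}\one_{U_{\mathcal G}}^\top .
\]
The matrix $P$ is positive semidefinite. Every index lies in between $1$ and $\Delta$ of the sets $U_{\mathcal G}$, and $B_{ij}\ne0$ only if $i$ and $j$ lie in a common set. Hence $|B_{ij}|\le P_{ij}\le\Delta^2$, and each row sum of $P$ is $\Theta(q)$. We write $\Pi=\one^\top P\one=\Theta(mq)$.

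The nodes of the graph are the triples $(i,\beta,l)\in I\times\{\pm1\}\times\{1,\dots,t\}$. The weight between $(i,\beta,l)$ and $(j,\beta',l')$ is
\[
\frac{P_{ij}+\beta\beta'B_{ij}}{2\Delta^2}\in[0,1].
\]
Loops affect no cut, so we keep them in the sums below and omit them from the graph. The terms in $B$ cancel in every weighted degree, which gives $N=\Theta(tm)$ and $d=\Theta(tq)$.

For spins $y_{i\beta l}=\pm1$, set $\mu_i=\frac1{2t}\sum_{\beta,l}y_{i\beta l}$ and $\nu_i=\frac1{2t}\sum_{\beta,l}\beta y_{i\beta l}$. The weight of the corresponding cut is
\[
\frac{t^2}{2\Delta^2}\big(\Pi-\mu^\top P\mu-\nu^\top B\nu\big).
\]
We have $\mu^\top P\mu\ge0$. By bilinearity, the maximum of $-\nu^\top B\nu$ on $[-1,1]^I$ equals $2\Phi^*$ and is attained at a sign vector $\nu^*$. The spins $y_{i\beta l}=\beta\nu_i^*$ give $\mu=0$ and $\nu=\nu^*$. Therefore
\[
\mc=\frac{t^2}{2\Delta^2}(\Pi+2\Phi^*).
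\]

Finally, set $\tau=\frac{t^2}{2\Delta^2}(\Pi+2\Phi_0-\Gamma)$ and $\varepsilon=\Gamma/(8\Pi)=\Theta(q^{-1/2})$. By~\eqref{eq:gap}, $\mc\ge\tau+t^2\Gamma/(4\Delta^2)$ in the satisfiable case, and $\mc<\tau$ otherwise. The total weight is at most $t^2\Pi/\Delta^2$, so $\varepsilon\mc\le t^2\Gamma/(8\Delta^2)$. This proves the claim.
\end{proof}

Theorem~\ref{thm:hard} is unconditional. To derive a time bound we assume that, for every $\eta>0$, 3-SAT with $n$ clauses has no bounded-error randomized algorithm running in time $2^{O(n^{1-\eta})}$. We do not need the stronger Exponential Time Hypothesis. See~\cite{sh} for hardness of approximation under assumptions of this weaker type.

\begin{corollary}\label{cor:hard}
Under this assumption, the following hold for every $\eta\in(0,1)$.
\begin{enumerate}
\item No algorithm finds a cut of ratio $1-\varepsilon$ with probability $2/3$ in time $2^{(N/(\varepsilon^2d))^{1-\eta}}\operatorname{poly}(N)$. This holds separately on each family of Theorem~\ref{thm:hard} with $t=\lceil m^{p}\rceil$ and $q=\lceil m^{p'}\rceil$, for fixed rational $p\ge0$ and $p'\in[0,1]$.
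\item No method that runs in polynomial time, apart from calls to a solver on at most $(N/(\varepsilon^2d))^{1-\eta}$ binary variables, achieves this ratio. The subproblems may be chosen adaptively and have arbitrary coefficients.
\end{enumerate}
\end{corollary}
\begin{proof}
Dinur's PCP theorem~\cite{dinur} maps a 3-SAT instance with $n$ clauses, in polynomial time, to one with $n\operatorname{polylog}n$ clauses. Satisfiable instances stay satisfiable, and otherwise every assignment violates a constant fraction of the clauses.

Three standard steps of linear size turn the result into a gap formula. First, add one common new variable to all clauses and read them as not-all-equal clauses. Second, split each clause $(l_1,l_2,l_3,l_4)$ into $(l_1,l_2,y)$ and $(\neg y,l_3,l_4)$ with a fresh variable $y$. Third, bound the occurrences by the expander replacement of~\cite{py}, writing an equality $x=x'$ as the clause $(x,x,\neg x')$.

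We apply Theorem~\ref{thm:hard} and accept if the cut found exceeds $\tau$. A satisfiable instance is accepted with probability at least $0.6$, and an unsatisfiable one with probability at most $0.1$. The time is $2^{O(m^{1-\eta})}=2^{O(n^{1-\eta/2})}$, which contradicts the assumption. The second claim follows from the first by answering each solver call through enumeration.
\end{proof}

For $q=m$ the graphs are dense, and the corollary excludes time $2^{\varepsilon^{-2+\eta}}\operatorname{poly}(N)$. The exponent $2$ in the $2^{O(\varepsilon^{-2})}+O(N^2)$ running time for dense MaxCut~\cite{ms} is thus optimal for weights in $[0,1]$. Corollaries~\ref{cor:cut} and~\ref{cor:hard} together identify the required subproblem size as $(N/(\varepsilon^2d))^{1-o(1)}$.

\section{Antenna placement problem}\label{sec:app}

In the APP~\cite{split}, the variable $n_i\in\{0,1\}$ indicates whether site $i$ is occupied. The task is to minimize
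\[
H_{\rm APP}=\sum_{i<j}O_{ij}n_in_j-\frac14\sum_iA_in_i\qquad\text{subject to}\qquad\sum_in_i=V,
\]
where $A_i$ is the coverage of a site and $O_{ij}$ is the overlap of two sites. We choose units such that $A_i,O_{ij}\in[0,1]$, and suppose that each site overlaps at most $d$ others, with $1\le d\le N$.

\begin{corollary}
With $T=\lceil2d/K\rceil$, Algorithm~\ref{alg:main} places exactly $V$ antennas and satisfies
\[
\frac{\E H_{\rm APP}(X^*)-H_{\min}}N\le3\sqrt{Kd}.
\]
\end{corollary}
\begin{proof}
With $n_i=(1+x_i)/2$ we have $J_{ij}=O_{ij}/4$, so $\sigma(J)\le N\sqrt d/4$. A flip changes the cost by at most $\Lambda=d$. By Section~\ref{sec:constraints}, the constraint is repairable with $M=\frac d2\one^\top$ and $c=\frac d2(2V-N)$. Thus $\sigma(M)=d\sqrt N/2\le N\sqrt d/2$ and $W\le5Nd/4$. Theorem~\ref{thm:main} bounds the error per site by
\[
\Big(\frac3{4\sqrt2}+\frac32+\frac5{4\sqrt2}\Big)\sqrt{Kd}<3\sqrt{Kd}.\qedhere
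\]
\end{proof}

The interaction cost per site can be of order $d$. The bound is therefore informative for heavily overlapping deployments with $d\gg K$, and it makes no assumption about how evenly the demand is distributed.

\section{Conclusions}

We have given a parallel splitting method with a proven iteration rate, exact feasibility for repairable constraints, and a worst-case error bound for bounded mixed-integer quadratic programs. The bound replaces the total strength of the cross-interactions by $\sqrt K$ times their Euclidean row norms, weighted by cluster size. A reduction of linear size shows that, on MaxCut, the resulting subproblem size is essentially optimal among all decomposition methods, at every density and accuracy.

These results have limits. The time lower bound is conditional on the hardness of 3-SAT. The guarantee applies to the modified method and does not establish convergence of the original SPLIT iteration. The ratio in~\eqref{eq:cut} is nontrivial only for $d>18(K-1)$. On the large sparse Gset instances of~\cite{split}, with $K=48$, only the weak-coupling estimate is informative, and we claim no better cuts there. The practical performance of seeded splitting remains to be measured. It is also open whether the dependence on the cluster sizes in~\eqref{eq:sigma} can be reduced, and whether constraints without a repair routine can be handled.

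\end{document}
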